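\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{resultado}{Theorem}
\renewcommand{\theresultado}{\Alph{resultado}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\B}{\mathrm B}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\Sing}{\mathrm{Sing}^1_b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
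\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}

\title[Accumulation of one-sided boundary singularities]{On the accumulation of singularities of area minimizing currents at boundaries with higher multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fleschler and Resende proved that the density $Q/2$ singular points of an area minimizing $m$-current, along a boundary taken with multiplicity $Q$, form an $\cH^{m-3}$-rectifiable set. They asked whether this set is discrete when $m=3$. We show that it need not be. For every $Q\ge3$ and every finite $k$, we construct a $C^k$ metric on a ball, arbitrarily close to the Euclidean one, and a calibrated $3$-current whose boundary is a flat plane with multiplicity $Q$. The current has density $Q/2$ at every boundary point, and it has infinitely many essential boundary singularities converging to a point. As a consequence, in every dimension $m\ge3$ the one-sided singular set can have locally infinite $\cH^{m-3}$ measure.
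\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $T$ be an area minimizing integral $m$-current which takes a regular boundary $\Gamma$ with multiplicity $Q$. Answering a question of Allard, Fleschler and Resende \cite{FR} proved that the singular boundary points of $T$ with the least possible density, $Q/2$, form an $\cH^{m-3}$-rectifiable set. Such points first occur for $m=3$, where the theorem says that they are countable. It was left open in \cite{FR} whether they are isolated.

We answer this question in the negative, for every $Q\ge3$ and for ambient manifolds of any prescribed finite smoothness.

\subsection{Historical overview}

There are no boundary singularities in codimension one, by Hardt and Simon \cite{HS} and White \cite{Wh}. In higher codimension, points of density $Q/2$ are regular if $Q=1$, by Allard \cite{All}, and if $m=2$, by De Lellis, Nardulli and Steinbr\"uchel \cite{DNS}. For general $m$ and $Q$, Fleschler proved that the tangent cone at such a point is unique \cite{F1}. He also found a singular point of this type with $m=3$ and $Q=2$ \cite{F2}, so the dimension $m-3$ in \cite{FR} cannot be lowered.

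Discreteness is suggested by the interior theory. There, singularities first occur for $m=2$, and they are isolated by the work of Chang \cite{Ch} and of De Lellis, Spadaro and Spolaor \cite{DSS}.

Accumulating boundary singularities were constructed for $Q=1$ in \cite{DDHM} and \cite{DDH}. By Allard's theorem, they necessarily have density larger than $1/2$. In the interior, Simon \cite{Sim} and Liu \cite{Liu} prescribed closed singular sets by perturbing the ambient metric. Their singular sets lie inside the positive-dimensional singular set of a model. No such model exists for the present question, since by \cite{FR} the set under study is always countable.

\subsection{Description of the main results}

For $Q\ge3$ we prove the following.
\begin{enumerate}[\upshape(1)]
\item For $m=3$, the singular points of density $Q/2$ can accumulate, even if all boundary points have density $Q/2$ and all the singularities are essential; see Theorem \ref{T:A}.
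\item For every $m\ge3$, the rectifiable set of \cite{FR} can have locally infinite $\cH^{m-3}$ measure; see Theorem \ref{T:B}.
\end{enumerate}
The singular points are contact points of two sheets. They can accumulate because one of the two sheets is joined to a third by small necks in the interior, and the necks act as sources in the equation for the difference of the first two.

\subsection{Definition of one-sided regular points and essential singularities}

We work in the setting of \cite{FR}.

\begin{assumption}\label{A:general}
$\Sigma\subset\R^{m+n}$ is a $C^{3,\kappa}$ submanifold of dimension $m+\bar n$, $\Gamma\subset\Sigma$ is an oriented $C^{3,\kappa}$ submanifold of dimension $m-1$, and $p\in\Gamma$. In a ball $\mathbf B_R(p)$, the integral $m$-current $T$ is supported in $\Sigma$ and satisfies $\partial T=Q\cur\Gamma$. Moreover $\mathbf M(T)\le\mathbf M(T+\partial T')$ for every integral $(m+1)$-current $T'$ compactly supported in $\Sigma\cap\mathbf B_R(p)$.
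\end{assumption}

\begin{definition}
A point of $\Gamma$ is \emph{one-sided} if $T$ has density $Q/2$ there. A one-sided point is an \emph{essential singularity} if in no neighborhood of it $T$ is a sum of smooth surfaces with boundary $\Gamma$, taken with positive multiplicities. It is \emph{regular} if $T$ is locally such a sum, and the surfaces meet only along $\Gamma$ and have distinct tangent half-planes there. The set of one-sided points which are not regular is denoted by $\Sing(T)$.
\end{definition}

\subsection{Main results of this work}

The first open question of \cite{FR} is the following.

\begin{question}
Let $m=3$ in Assumption \ref{A:general}. Must $\Sing(T)$ be discrete?
\end{question}

\begin{resultado}\label{T:A}
Let $Q\ge3$ and $k\ge4$ be integers, and let $\Gamma\subset\R^{13}$ be a $2$-plane through the origin. There are a $C^k$ metric $g$ on the unit ball, as close as we wish in $C^k$ to the Euclidean metric, and an integral $3$-current $T$, area minimizing for $g$, such that in the unit ball:
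\begin{enumerate}[\upshape(i)]
\item $\partial T=Q\cur\Gamma$ and every point of $\Gamma$ is one-sided;
\item $\Sing(T)$ consists of the origin and of a sequence of distinct points converging to it;
\item every point of $\Sing(T)$ is an essential singularity.
\end{enumerate}
\end{resultado}

\begin{resultado}\label{T:B}
Let $m\ge3$, $Q\ge3$ and $k\ge4$. There are $\Sigma,\Gamma,T,p$ as in Assumption \ref{A:general}, with $\Sigma$ and $\Gamma$ of class $C^k$ and $\bar n=10$, such that every point of $\Gamma\cap\mathbf B_R(p)$ is one-sided and
\[
\cH^{m-3}\big(\Sing(T)\cap\mathbf B_r(p)\big)=\infty\qquad\text{for every }0<r<R .
\]
In particular, the Question has a negative answer.
\end{resultado}

\begin{remark}
The example depends on $k$, and we do not obtain a $C^\infty$ metric. Discreteness remains open for $C^\infty$ or Euclidean ambient spaces, and for Dirichlet minimizers. It also remains open for $Q=2$, since our mechanism needs three sheets.
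\end{remark}

\section{Preliminaries}

\subsection{Basic definitions and notation}

Fix $k\ge4$. We write the points of $\R^{13}=\C\times\R^5\times\R^3\times\R^3$ as $(z,t\mathbf n,y_1,y_2)$, with $t\ge0$ and $\mathbf n\in\mathbb S^4$. We put $y=(y_1,y_2)$ and $\Gamma=\{t=0,\,y=0\}$. Let
\[
\mathsf s(\zeta)=(\mathsf s'(\zeta),\mathsf s''(\zeta))=\frac{(1-|\zeta|^2/4,\ \zeta)}{1+|\zeta|^2/4}\in\mathbb S^2\subset\R\times\C .
\]
We use the coordinates $q=(q_0,q_1)\in\C^2$, $|q_1|<2$, on $\mathbb S^4$ given by $\mathbf n=(\mathsf s'(q_1)\mathsf s(q_0),\mathsf s''(q_1))$. We call $x=(z,t)\in\R^3$ the base variable and $Y=(q_0,q_1,y_1,y_2)$ the fiber variable. The Euclidean metric is
\[
g_0=|dz|^2+dt^2+t^2\big(|d\mathsf s(q_1)|^2+\mathsf s'(q_1)^2|d\mathsf s(q_0)|^2\big)+|dy|^2 .
\]
The area form of $\C$ is $\omega_z$, and $dx=\omega_z\wedge dt$. Balls of the base are denoted by $\B(x,r)$.

A \emph{sheet} is a smooth map $x\mapsto Y$, which we identify with its graph oriented by $dx$. If $y=0$ near $t=0$, the graph is a smooth surface with boundary $\Gamma$, and $q(z,0)$ is its conormal. The sheet $0$ is a half-plane.

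We set
\[
r=|x|,\qquad\theta=t/|z|,\qquad\vartheta=\tfrac\pi2-\arctan\theta,\qquad\gamma(z)=\cos\big(\pi\log\log(1/|z|)\big).
\]
The singular set will be $Z=\{0\}\cup\{p_j\}_{j\ge1}\subset\Gamma$, where $p_j=\exp(-e^{2j+1})$. Note that $\gamma(p_j)=-1$.

From now on $\kappa$ is a smooth nonincreasing function which equals $1$ on $(-\infty,1]$ and $0$ on $[3/2,\infty)$. Like every nonnegative function with bounded second derivatives, it satisfies $|\kappa'|\le C\sqrt\kappa$. Let $\rho_0(z)$ be a Whitney regularized distance from $Z$ in $\C$, and let
\[
\rho=\kappa(t/\rho_0)\rho_0+(1-\kappa(t/\rho_0))\,t .
\]
Then $\rho$ is comparable to $\mathrm{dist}(x,Z)$, satisfies $|\partial^\alpha\rho|\le C\rho^{1-|\alpha|}$, and is independent of $t$ for $t\le\rho_0$.

\subsubsection{Parameters and estimates}
The construction depends on integers $I\ll K\ll L\ll M$, chosen in this order in Section \ref{S:construction}. It takes place in $\{r<r_0\}$, where $r_0$ is small and is chosen last. We set
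\begin{equation}\label{E:param}
h=\frac{100L}M,\qquad\mu=\frac M\pi,\qquad\lambda=\frac{M+\mu h}2,\qquad\text{so that}\quad\lambda+\mu\vartheta=M+\mu\Big(\frac h2-\arctan\theta\Big).
\end{equation}

We write $f=O_*(w)$ if $f$ and its partial derivatives up to order $n_k$ are bounded pointwise by $Cw$. For a form, this refers to its coefficients in the coordinates $(x,Y)$. The order $n_k$ depends only on $k$. A few steps lose a number of derivatives which depends only on $k$, and $n_k$ is taken large enough at the outset.

The symbol $C_k$ denotes \emph{exponents} which depend only on $k$. Unless otherwise stated, the \emph{constants} $c,C>0$ may depend on $I,K,L,M$, but not on the point or on $r_0$. They can therefore be absorbed in one power of $\rho$.

\subsection{The background calibration}

Near $q=0$, the closed form $\omega_{\mathbb S^2}(q_1)+(1-M^{-1})\,\omega_{\mathbb S^2}(q_0)$ on $\mathbb S^4$ has comass one. We pull it back by a smooth $1$-Lipschitz map of $\mathbb S^4$ into a small cap which is the identity near $q=0$. This gives a closed form $\omega$ of comass one on all of $\mathbb S^4$. Let $\Omega_i$ be the holomorphic volume form in the variables $x+\sqrt{-1}\,y_i\in\C^3$. On $\{t>0\}$ we define the closed form
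\[
\Phi_0=dx+t^2dt\wedge\omega+\Upsilon,\qquad\Upsilon=\sum_{i=1}^2(\operatorname{Re}\Omega_i-dx).
\]
Each monomial of $\Upsilon$ contains two factors $dy$.

The \emph{slope} of a sheet is $S=(Dq,t^{-1}Dy)$. We write $S=(S_0,S')$, where $S_0=Dq_0$. Let $P(S)$ be the simple $3$-vector with slope $S$ and $dx(P(S))=1$, and let $P_0=P(0)$. The distance $|P-P'|$ between two planes is measured after normalizing them. The \emph{defect} of a $3$-form $\Psi$ is
\[
F_\Psi(P)=|P|_{g_0}-\Psi(P),\qquad\cF_\Psi(x,Y,S)=t^{-2}F_\Psi(P(S)).
\]
Near $(Y,S)=0$, the function $\cF_{\Phi_0}$ is smooth up to $t=0$. It is even in $Y$, in $S_0$ and in $S'$. Its quadratic part is $\cQ(S)=\cQ_0(S_0)+\cQ'(S')$, where
\begin{align*}
\cQ_0&=\tfrac12|\partial_tq_0|^2+M^{-1}|\partial_zq_0|^2+(2-M^{-1})|\partial_{\bar z}q_0|^2,\\
\cQ'&=\tfrac12|\partial_tq_1|^2+2|\partial_{\bar z}q_1|^2+\tfrac12t^{-2}\textstyle\sum_i\big((\dv y_i)^2+|\curl y_i|^2\big).
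\end{align*}

\begin{lemma}\label{L:comass}
$\Phi_0$ has comass one. It calibrates the constant sheets, the small sheets $(0,q_1(z),0,0)$ with $q_1$ holomorphic, and the special Lagrangian submanifolds of the spaces $\{q=0,\ y_i=\mathrm{const}\}$.
\end{lemma}

\begin{proof}
We use the quaternion argument of Nance \cite{Nan}. At a given point, $\Phi_0-dx$ has one base factor and two fiber factors. On the graph of a linear map $A$ from base to fiber it is at most $\frac12|A|^2$, by the formula for $\cQ'$ and because $\omega$ has comass one.

Any unit simple $3$-vector can be written as $P=\bigwedge_i(c_ie_i+s_if_i)$, where $c_i^2+s_i^2=1$, $(e_i)$ is a positive orthonormal basis of the base, and the $f_i$ are orthonormal fiber vectors. Then
\[
\Phi_0(P)=c_1c_2c_3+n_{12}s_1s_2c_3+n_{13}s_1c_2s_3+n_{23}c_1s_2s_3,
\]
where $\sum_{i<j}n_{ij}a_ia_j\le\frac12|a|^2$ for all $a\in\R^3$. Hence $n_{ij}=-\langle u_i,u_j\rangle$ for some unit imaginary quaternions $u_i$. So $\Phi_0(P)$ is the average of the real parts of the two unit quaternions $\prod_i(c_i+s_iu_i)$ and $\prod_i(c_i-s_iu_i)$, and $\Phi_0(P)\le1$.

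The last statement follows from the equality cases for the K\"ahler and special Lagrangian forms \cite{HL}.
\end{proof}

We also need a version of the familiar principle that a metric can be adapted to a form; compare \cite{Zh,DDH,Liu}.

\begin{lemma}\label{L:metric}
\begin{enumerate}[\upshape(a)]
\item Let $\Psi$ be a $3$-covector of comass at most one for a scalar product $g_1$ on $\R^{13}$, and let $P^*$ be a unit plane with $\Psi(P^*)\ge1/2$. Let $\mathsf D$ be a $3$-covector with $|\mathsf D|\le c_0s$, where $0\le s\le c_0$ and $c_0$ is a small absolute constant. Then there is a scalar product $g$, conformal to $g_1$ on $P^*$, for which $\Psi+\mathsf D$ has comass at most one, and calibrates $P^*$ if $\Psi$ does for $g_1$. It is a smooth function of $(g_1,P^*,\mathsf D,s)$, equal to $g_1$ when $\mathsf D=0$ and $s=0$.
\item Fix a $3$-covector $\Phi$ and a set of planes. Consider the scalar products for which $\Phi$ has comass at most one and calibrates these planes, and which are conformal to $g_0$ on each of them. They form a convex set.
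\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the graph of a small linear map $A:P^*\to(P^*)^\perp$, the value of $\mathsf D$ is $\mathsf D_0+\operatorname{tr}(BA)+O(|A|^2)$, for a linear map $B:(P^*)^\perp\to P^*$. For $a\in P^*$ and $b\perp P^*$, put
\[
|a+b|_g^2=(1+\mathsf D_0)^{2/3}\big(|a+(1+\mathsf D_0)^{-1}Bb|^2+(1+s)|b|^2\big).
\]
For $s=0$, the function $|P|_g-1-\mathsf D(P)$ on $g_1$-unit planes has $C^2$ norm at most $C|\mathsf D|$, and it vanishes at $P^*$ together with its differential. The parameter $s$ increases $|P|_g$ by at least $cs\min_\pm|P\pm P^*|^2$. Thus $|P|_g\ge1+\mathsf D(P)$ outside a fixed small neighborhood of $-P^*$, with equality at $P^*$. Inside that neighborhood $\Psi+\mathsf D$ is negative.

(b) The function $g\mapsto\det(g|_P)^{1/3}$ is concave. Moreover, all the scalar products in question have the same restriction to each of the given planes.
\end{proof}

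\subsection{Outline of the proofs}

The current has three sheets: the half-plane $0$, a sheet $N$ very close to it, and a sheet $b$ which equals $(0,z^K,0,0)$ away from the axis $\{z=0\}$. The points $p_j$ are the boundary zeros of $N$. To leading order, $N$ solves a linear elliptic system. If it did so in a whole half ball, one would expect a homogeneous leading term at the origin, and no accumulation of zeros. However, $b$ comes close to the other sheets along the axis, and there we join $N$ to $b$ by a sequence of Lawlor necks \cite{Law}. Each neck is a pole of $N$.

The sheet $N$ is assembled from three exact solutions of the linear problem, which take values in different directions.
\begin{itemize}
\item Away from the boundary, the dominant one is the field $y_1=\nabla f$ of the poles. Their signs alternate, so $\nabla f$ decays quickly towards the boundary.
\item In a layer along the boundary, on the annuli which contain the points $p_j$, it is $q_1=z^M(z-p_j)^L$.
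\item Each zero lowers the rate of decay of $N$ towards the origin. On the remaining annuli the rate is restored by a solution $q_0=v$ which is not holomorphic and needs its own calibration.
\end{itemize}
Each solution is cut off where another one is larger by a high power of $\rho$. This device comes from the counterexamples to unique continuation of Pli\'s \cite{Pl}.

Section \ref{S:reduction} reduces the theorems to one proposition, and Section \ref{S:linear} constructs the linear solutions. Section \ref{S:nonlinear} shows that small \emph{relative} errors can be removed by a change of metric which is small in $C^k$, however close the sheets are. Section \ref{S:construction} inserts the necks and concludes.

\section{Reduction of the main theorems to the construction of three sheets}\label{S:reduction}

\begin{proposition}\label{P:main}
For some $r_0>0$ there are, over $\{r<r_0\}$, a metric $g$, a $3$-form $\Phi$ and a properly immersed oriented $3$-manifold $\cM\subset\{t>0\}$ with the following properties.
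\begin{enumerate}[\upshape(i)]
\item $g$ is of class $C^k$, and the Cartesian derivatives of $g-g_0$ up to order $k$ are bounded by $\rho^{k+1}$.
\item On $\{t>0\}$ the form $\Phi$ is smooth, closed and of $g$-comass at most one. It calibrates $\cM$ and the constant sheet $H=(0,1,0,0)$.
\item On $\cM$ we have $|q|\le r$ and $|y|\le\rho^2$.
\item There are disjoint balls $\B(x',t'^5)$, with centers $x'=(z',t')$, such that $\sum t'^{10}<\infty$ and the set of accumulation points of the centers is $Z$. Over each ball, $\cM$ consists of one sheet and one connected neck. The neck has area at most $Ct'^{15}$, and it consists of two sheets near the boundary of the ball.
\item Over the complement of the balls, $\cM$ consists of three sheets. Near each point of $\{t=0\}\setminus Z$ they are smooth up to the boundary, have $y=0$, and take distinct values.
\item Outside the necks, the tangent planes of $\cM$ satisfy $|P-P_0|\to0$ as $\rho\to0$.
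\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:A}]
Let $T=\cur\cM+(Q-3)\cur H$, restricted to a small ball of generic radius. It has finite mass by (iv)--(vi). In the ball, $\partial T-Q\cur\Gamma$ is a flat $2$-chain supported in the countable set $Z$. Hence it vanishes \cite[4.1.20]{Fed}.

The form $\Phi$ is bounded, and it is closed outside a subspace of codimension five. So it is weakly closed. Its mollifications $\Phi^i$ are closed, have comass at most $1+o(1)$, and converge to $\Phi$ at $\|T\|$-almost every point. Hence, for every compactly supported $T'$,
\[
\mathbf M_g(T)=\lim_iT(\Phi^i)=\lim_i(T+\partial T')(\Phi^i)\le\mathbf M_g(T+\partial T').
\]

By (iii) and (v), the points of $\Gamma\setminus Z$ are one-sided and regular. Let $p\in Z$. The necks contribute $O(s^5)$ to the mass of $T$ in $\mathbf B_s(p)$. By (i), (iii) and (vi), the density at $p$ is therefore $Q/2$.

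Suppose that near $p$ the current were a sum of $C^1$ surfaces with boundary $\Gamma$. By (iii), their tangent half-planes at $p$ lie in $\{y=0\}$. So $|dx|>1/2$ on all unit tangent planes of $T$ near $p$. On the other hand, $dx$ vanishes on some tangent plane of every neck, since otherwise the neck would be a connected double cover of a ball. As necks accumulate at $p$, this is a contradiction, and $p$ is an essential singularity.

Finally, we dilate the small ball to the unit ball. By (i), the metric is as close to $g_0$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The current $T\times\cur{\R^{m-3}}$ is calibrated by the product of $\Phi$ with the volume form of $\R^{m-3}$. By the same arguments, all its boundary points are one-sided and its boundary singular set is $Z\times\R^{m-3}$. We extend the product metric from a neighborhood of the origin to a torus. By Nash's theorem \cite{Nash}, a closed manifold with a $C^k$ metric, $k\ge3$, has a $C^k$ isometric embedding in a Euclidean space. Let $\Sigma$ be its image, let $p$ be the image of the origin, and take $R$ small.
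\end{proof}

The rest of the paper proves Proposition \ref{P:main}.

\section{Solutions of the linear problem}\label{S:linear}

\subsection{The boundary layer}

In this subsection $M$ is large in terms of $L$, and $C_L$ denotes constants \emph{independent of $M$}. Let
\[
v_0(z)=z^M|z|^{-4L\gamma(z)},\qquad\cL=\{\gamma\ge-\tfrac12,\ \theta\le h\},\qquad\mathcal B=\{\gamma\ge-\tfrac9{10},\ \theta\le2\}\cup\{\tfrac12\le\theta\le2\}.
\]
On $\mathcal B$ the quantities $\rho$, $r$ and $|z|$ are comparable.

\begin{lemma}\label{L:v}
There is a smooth function $v$ on $\{z\ne0\}$, even in $t$, such that $\dv(t^2Dv)=0$ for $\theta\le3h$ and $v=v_0$ for $\theta\ge5h$. Moreover $\frac12\le|v/v_0|\le2$, $v=O_*(|z|^{-C_k}|v|)$ and
\begin{equation}\label{E:v}
|\partial_tv|+|\partial_{\bar z}v|+|\partial_zv-Mv/z|\le C_L|v|/|z| .
\end{equation}
In particular $\cQ_0(Dv)\le\frac1{100}|Dv|^2$.
\end{lemma}

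\begin{proof}
Write $v_0=z^Me^{\psi(s)}$, with $s=-\log|z|$ and $\psi(s)=4Ls\cos(\pi\log s)$. Regard $v_0$ as a real analytic function of three variables, independent of the last. By the Darboux equation, its spherical mean of imaginary radius $it$ solves $\dv(t^2Dv)=0$. This mean equals $v_0\,\mathsf a(s,\theta)$, where
\[
\mathsf a=\frac1{4\pi}\int_{\mathbb S^2}(1+i\theta\zeta)^M\exp\Big[\psi\Big(s-\tfrac12\log\big((1+i\theta\zeta)(1+i\theta\bar\zeta)\big)\Big)-\psi(s)\Big]
\]
and $\zeta$ is the $\C$-component of the point of $\mathbb S^2$. The mean of $(1+i\theta\zeta)^M$ is $1$, and $|\psi'|\le C_L$ within distance $2$ of the large positive reals. Hence $|\mathsf a-1|\le C_L/M$ for complex $|\theta|\le10h$ and $|\operatorname{Im}s|\le1$. Cauchy's estimates give $|\partial_\theta\mathsf a|+|\partial_s\mathsf a|\le C_L$ for $\theta\le5h$. The function $v=v_0\big(1+\kappa(\theta/3h)(\mathsf a-1)\big)$ has the stated properties.
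\end{proof}

The next lemma calibrates $v$. For a vector field $\beta(x,q_0)\in\R^3$, we denote by $\Dv\beta$ the divergence of $x\mapsto\beta(x,q_0(x))$. It is a function of $(x,q_0,S_0)$.

\begin{lemma}\label{L:layer}
Let $R=|z|^{a'}$ with $1\le a'\le M$. There is a smooth field $\beta(x,q_0)$, even in $q_0$ and vanishing for $x\notin\mathcal B$, such that the following holds for $G=\cQ_0(S_0)-t^{-2}\Dv\beta$.
\begin{enumerate}[\upshape(a)]
\item The functions $t^{-2}\beta_1$, $t^{-2}\beta_2$, $t^{-3}\beta_3$ are $O_*(R^{-C_k})$. Together with their first derivatives, they are bounded by $CR|z|^{-3}$.
\item At each point $(x,q_0,S_0)$, either $G\ge c|S_0|^2$, or $x\in\mathcal B$ and
\[
G\ge c\,|S_0-q_0Dv/v|^2+c\,|q_0|^4/R^2 .
\]
\item For $x\in\cL$, the pair $(v,Dv)$ lies in the kernel of the quadratic part of $G$ at $(q_0,S_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_0$. The Hermitian form $\mathsf L=t^2\cQ_0$ satisfies
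\[
\mathsf L(Dq)\ge\tfrac12t^2\big(|\partial_tq|^2+M^{-1}|D_zq|^2\big).
\]

\emph{Step 1: factoring out $v$.} We use the substitution $q=vw$, $w=w_1+iw_2$, as in \cite{LM}. Let $\mathsf m\in\C^3$ be the gradient of $\mathsf L$ at $Dv$, and write $\bar{\mathsf m}v=A+iB$. The form $\mathsf L$ differs from $\frac12t^2|Dq|^2$ by a multiple of the null Lagrangian $t^2\det D_zq$. So for $\theta\le3h$ we have $\dv\mathsf m=0$, and hence $\dv A=2\mathsf L(Dv)$ and $\dv B=0$. By \eqref{E:v}, $|A|+|B|\le C_Lt^2|v|^2/|z|$. Put $\beta^0=\frac12|w|^2A-w_1w_2B$. Expanding $\mathsf L(wDv+vDw)$ gives
\begin{equation}\label{E:picone}
\mathsf L(Dq)-\Dv\beta^0=\mathsf L(vDw)+2w_2B\cdot Dw_1\ge\tfrac12\mathsf L(vDw)-C_LM\theta^2|v|^2w_2^2 .
\end{equation}

\emph{Step 2: cutting off.} Let $\kappa_1,\kappa_2,\kappa_3$ be smooth functions of $\gamma$ with values in $[0,1]$. We require that $\kappa_1=1$ for $\gamma\ge-1/2$, that $\kappa_{i+1}=1$ on the support of $\kappa_i$, and that $\kappa_3=0$ for $\gamma\le-9/10$. Let $\mathsf w$ be smooth and concave, with $\mathsf w(s)=s$ for $s\le9$ and $\mathsf w$ constant for $s\ge20$. Put $\zeta=\zeta_1+i\zeta_2=|v_0|w$, so that $|\zeta|$ is comparable to $|q|$. Define
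\begin{gather*}
\chi=\kappa_2\,\kappa\Big(\frac\theta{2h}\Big)\kappa\Big(\frac{|\zeta|}{2R}\Big),\qquad
\chi_1=\kappa_1\,\kappa\Big(\frac\theta h\Big)\kappa\Big(\frac{|\zeta|}R\Big)\Big(1-\frac{|\zeta|^2}{9R^2}\Big),\\
W=R^2\mathsf w(|\zeta|^2/R^2)-\chi_1\zeta_1^2,\qquad\mathsf K=(1-\chi)\mathsf L(Dq)+\chi\mathsf L(vDw).
\end{gather*}
As a function of $(z,t,\zeta)$, $W$ is nonnegative and nondecreasing in $t$, and $|\partial_\zeta W|\le C_L\sqrt W$. Where $\chi>0$ we have $W\ge\zeta_2^2$ and $W\ge|\zeta|^4/9R^2$. Where $0<\chi<1$ we have $W=|\zeta|^2$.

The total derivative of $\chi$ is at most $C_L\sqrt\chi\,(M/|z|+|vDw|/R)$, and $|\beta^0|\le C_Lt^2|q|^2/|z|$. Since $|q|\le6R$ where $\chi>0$, \eqref{E:picone} and Young's inequality give
\begin{equation}\label{E:cut}
\mathsf L(Dq)-\Dv(\chi\beta^0)\ge\tfrac14\mathsf K-C_LM\theta^2W\,\mathbf 1_{\{\chi>0\}} .
\end{equation}

\emph{Step 3: two Hardy inequalities.} Let $\phi(\theta)=(h\theta/(h+\theta))^3$, so that $\phi'=3h^4\theta^2/(h+\theta)^4$. Then
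\[
\phi'\ge\theta^2/100\ \text{ for }\theta\le3h,\qquad\phi\le10h\phi'\ \text{ for }\theta\le5h,\qquad\phi^2\le h^2\theta^2\phi' .
\]
Put $\xi=C_1M\kappa_3\,\kappa(\theta)\,|z|\,\phi(\theta)$, with $C_1$ large in terms of $L$. We claim that
\[
|\partial_\zeta W\cdot\partial_t\zeta|\le C_L\,t^{-1}\sqrt{W\mathsf K}+C_L|z|^{-1}W\,\mathbf 1_{\{\theta\le5h\}} .
\]
If $\chi\ge1/2$, this follows from $\partial_t\zeta=|v_0|\partial_tw$. If $\chi<1/2$, it follows from \eqref{E:v} and from the bound $|q|^2\le C_LW$ on the support of $\partial_\zeta W$. Therefore
\[
\Dv(\xi We_3)\ge\big(\partial_t\xi-C_Lt^{-2}\xi^2-C_L|z|^{-1}\xi\,\mathbf 1_{\{\theta\le5h\}}\big)W-\tfrac1{16}\mathsf K .
\]
Both $h$ and $Mh^2$ tend to zero as $M\to\infty$, and $Mh^3\le C_LM^{-2}$. So the bracket is at least
\[
\tfrac12C_1M\kappa_3\kappa(\theta)\phi'-C_LM^{-2}\mathbf 1_{\{1\le\theta\le3/2\}} .
\]
The first term absorbs the error in \eqref{E:cut}.

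To absorb the second term, let $X=c_1M^{-1}\kappa_4(\theta)\,x$, where $\kappa_4\in C_c^\infty((\frac12,2);[0,1])$ equals $1$ on $[1,\frac32]$. On the support of $X$ we have $\chi=0$ and $W=R^2\mathsf w(|q|^2/R^2)$. This is nondecreasing in $R$ by concavity, and $x\cdot\nabla R>0$. Hence, for $c_1$ small and independent of $M$,
\[
\Dv(XW)\ge c_1M^{-1}\kappa_4\big(3W-C_Lt\sqrt W|Dq|\big)\ge c_1M^{-1}\kappa_4W-\tfrac1{16}\mathsf K .
\]
Thus, for $M$ large, the field $\beta=\chi\beta^0-(\xi e_3+X)W$ satisfies
\[
t^2G\ge\tfrac18\mathsf K+\theta^2W\mathbf 1_{\{\chi>0\}} .
\]
This gives (b), the two alternatives corresponding to $\chi\le1/2$ and $\chi>1/2$.

Item (a) follows from the formulas and from the evenness of $v$ in $t$. For (c), take $q=sv$ with $s$ a small real constant. In $\cL$ we then have $\chi=1$ and $W=O(s^4)$, and the left side of \eqref{E:picone} vanishes. So the nonnegative quadratic part of $G$ vanishes at $(v,Dv)$.
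\end{proof}

\subsection{A row of alternating poles}

Let $t_n=\exp(-\sqrt{2\pi n/\mu})$ and $x_n=(0,t_n)$.

\begin{lemma}\label{L:poles}
In $\{\theta\ge h/8\}$ there are a real function $f$, harmonic away from the points $x_n$, and numbers $c_n$ of alternating sign with $t_n^{\lambda+2}\le|c_n|\le t_n^\lambda$, such that:
\begin{enumerate}[\upshape(a)]
\item in $\B(x_n,t_n^2)$ the function $f-c_n/|x-x_n|$ is harmonic and is $O_*(t_n^{\lambda-C_k})$;
\item outside the balls $\B(x_n,t_n^5/4)$ we have $|\nabla f|\ge r^{\lambda+\mu\vartheta}$ and $\nabla f=O_*(r^{\lambda+\mu\vartheta-C_k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\C$ be a disk about $0$, of fixed radius smaller than $1$ and different from all $t_n$, slit along the negative axis. Put
\[
\mathsf g(w)=\frac{w^\lambda}{\sin(\frac\mu2\log^2w)} .
\]
Its poles in $\mathcal O$ are the points $t_n$, with residues $c_n=(-1)^nt_n^{\lambda+1}/(\mu\log t_n)$. Let $\mathsf r(x,w)$ be the branch of $\sqrt{(w-t)^2+|z|^2}$ which is asymptotic to $w$ and is cut along the segment joining $t\pm i|z|$. For $t>0$ and $r$ small, define
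\[
f(x)=\sum_{t_n\in\mathcal O}\frac{c_n}{|x-x_n|}-\frac1{2\pi i}\int_{\partial\mathcal O}\frac{\mathsf g(w)}{\mathsf r(x,w)}\,dw .
\]
The second term is real and harmonic.

To estimate $f$ for $z\neq0$, take instead the branch of the square root which is positive on the positive axis and is cut along the two arcs $\{|w|=r,\ |\arg w|\ge\vartheta\}$. The residue theorem expresses the sum as an integral over $\partial\mathcal O$ and over the two sides of the arcs; small circles passing midway between poles contribute nothing in the limit. On $\partial\mathcal O$ the two branches differ only on the part $|w|<r$ of the slit, where $|\mathsf g|\le C|w|^{\lambda+\mu\pi}$ and $|\mathsf r|\ge r$. For $w=re^{i\alpha}$ the radicand is $2r^2e^{i\alpha}(\cos\alpha-\cos\vartheta)$. With $\xi=\frac\mu2\log^2r$ and $\nu=\mu|\log r|$, we obtain
\[
f=\pm\frac{\sqrt2}\pi\,r^\lambda\operatorname{Im}\int_\vartheta^\pi\frac{e^{i(\lambda+1/2)\alpha}}{\sin(\xi-\frac\mu2\alpha^2-i\nu\alpha)}\,\frac{d\alpha}{\sqrt{\cos\vartheta-\cos\alpha}}+O(r^{\lambda+\mu\pi}).
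\]

Take any sequence of points tending to $0$, and dilate about them by the factor $\nu/r$. Put $\sigma=\nu\vartheta$, so that $e^{-\sigma}=r^{\mu\vartheta}$. Up to a subsequence there are two cases.

\emph{Case 1: $\sigma\to\infty$.} Up to additive constants, $\xi$ and $\sigma$ converge to orthonormal linear coordinates. Substitute $\alpha=\vartheta+s/\nu$, and note that $\cos\vartheta-\cos\alpha\ge cs\nu^{-1}\sin\vartheta$. Dominated convergence gives, locally uniformly,
\[
f=c\,r^\lambda(\nu\sin\vartheta)^{-1/2}e^{-\sigma}\big(\cos(\xi-\xi_0)+o(1)\big),
\]
where $\xi_0$ is constant for each term of the sequence. After normalization, the limit is a harmonic function without critical points.

\emph{Case 2: $\sigma$ stays bounded.} Now $\xi$, taken modulo $2\pi$, converges to a coordinate along the axis, and $\sigma$ converges to the distance from the axis. Substituting $\alpha=s/\nu$, we see that $r^{-\lambda}|f|\le C/\sigma$, and that off the axis $r^{-\lambda}f$ converges to a nonzero multiple of
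\[
f_\infty=\int_\sigma^\infty\frac{\cos\xi\,\sinh s}{\cosh^2s-\cos^2\xi}\,\frac{ds}{\sqrt{s^2-\sigma^2}} .
\]
So the convergence holds in $L^1_{\rm loc}(\R^3)$. The rescaled residues converge to $\pm1$. Hence, after subtracting the nearby poles, the convergence is smooth.

The function $f_\infty$ has no critical points. Indeed, if $\sin\xi\ne0$, the $\xi$-derivative of the integrand has the sign of $-\sin\xi$. If $\sin\xi=0$, then $f_\infty=\pm\int_0^\infty ds/\sinh(\sigma\cosh s)$, whose $\sigma$-derivative does not vanish.

Since the sequence was arbitrary, the two cases give (a) and (b).
\end{proof}

\subsection{Replacing a line of zeros by isolated zeros}

The sheet $q_1=z^K$ vanishes on the axis. We replace it there by a sheet with isolated zeros, near which it is a special Lagrangian plane. Such planes are the graphs of the maps $\pm\Pi_\phi$, where
\[
\Pi_\phi(z,t)=(\tan\phi\;z,\ -\tan2\phi\;t).
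\]
For a function $\mathsf b(t)$ we put
\begin{equation}\label{E:ext}
\Ext\mathsf b=\sum_{j=0}^{2K}\frac{(-|z|^2/4)^j}{(j!)^2}\,\mathsf b^{(2j)}(t),\qquad\text{so that}\quad\Delta\Ext\mathsf b=c\,|z|^{4K}\mathsf b^{(4K+2)}(t).
\end{equation}

\begin{lemma}\label{L:horn}
Let $0<A\le1$, and let $\varsigma_n$ be alternating signs. Let $s_n\downarrow0$ be small, with $s_n^{9/8}\le s_n-s_{n+1}\le s_{n+1}$. There is a smooth map $u=(\hat q,\hat y)$, defined for $x\ne0$ and with values in $\C\times\R^3$, such that:
\begin{enumerate}[\upshape(a)]
\item $u=(Az^K,0)$ for $|z|\ge2t^2$;
\item in $\B((0,s_n),s_n^4/2)$ we have $\hat q=0$ and $\hat y=\varsigma_n\Pi_{\phi_n}(z,t-s_n)$, where $\tan\phi_n=As_n^{3K}$;
\item outside the balls $\B((0,s_n),s_n^5/4)$ we have $Ar^{3K+6}\le|u|\le2Ar^K$ and $u=O_*(r^{-C_k}|u|)$, and the functions $\partial_{\bar z}\hat q$, $\partial_t\hat q$, $\dv\hat y$, $\curl\hat y$ are $O_*(r^{K-C_k}|u|)$.
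\end{enumerate}
The constants do not depend on $A$ or on the sequence. The same holds with $L$ in place of $K$.
\end{lemma}

\begin{proof}
Let $J_n=\{|t-s_n|\le s_n^{5/4}\}$. Since the signs alternate, we can choose $\mathsf b$ such that
\[
\mathsf b'=-2\varsigma_nAs_n^{3K}(t-s_n)\ \text{ on }J_n,\qquad|\mathsf b'|\ge cAt^{3K+5/4}\ \text{ off }\textstyle\bigcup J_n,
\]
and $|\mathsf b^{(j+1)}|\le C_jAt^{3K+5(1-j)/4}$ for $j\ge0$. Put
\[
\hat q=(1-\kappa(|z|/t^4))Az^K,\qquad\hat y=\kappa(|z|/t^2)\nabla\Ext\mathsf b .
\]
For $t\in J_n$ we have $\nabla\Ext\mathsf b=\varsigma_nAs_n^{3K}(z,-2(t-s_n))$. This differs from the map in (b) by $O_*(As_n^{9K})$. We add this difference, multiplied by $\kappa(2|x-(0,s_n)|/s_n^4)$, to $\hat y$. Then (a) and (b) hold.

For $|z|\le2t^2$, the bound for each term of \eqref{E:ext} gains a factor $t^{3/2}$ over the previous one. So $\hat y=O_*(At^{3K-C_k})$ and $\Delta\Ext\mathsf b=O_*(At^{6K-C_k})$. For the same reason, $|\hat y|\ge cAt^{3K+5}$ in $\{|z|\le t^2\}$ outside the balls.

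Finally, $\hat y$ is cut off where $|\hat q|\ge At^{2K}$, and $\hat q$ is cut off where $A|z|^K\le CAt^{4K}$. This proves (c).
\end{proof}

\section{From the linear to the nonlinear problem}\label{S:nonlinear}

\begin{definition}
A sheet $u=(q_0,q_1,y_1,y_2)$ over a relatively open set $U\subset\{t\ge0,\ r<r_0\}\setminus Z$ is an \emph{$(a,p)$-solution} if:
\begin{enumerate}[\upshape(S1)]
\item $0<|u|\le\rho^p$ and $u=O_*(\rho^{-a}|u|)$;
\item $\partial_{\bar z}q_1$, $\partial_tq_1$, $\dv y_i$ and $\curl y_i$ are $O_*(\rho^p|u|)$;
\item $q_0=v+O_*(\rho^p|u|)$ in $\cL$, and $q_0=O_*(\rho^p|u|)$ outside $\cL$;
\item where $t\le\rho^a$, we have $y=0$ and $q$ is even in $t$.
\end{enumerate}
\end{definition}

No quantitative lower bound on $|u|$ is assumed.

\begin{proposition}\label{P:correction}
For each $a\ge10k$ there is $p=p(a)\geq a$, depending only on $a$ and $k$, with the following property. Let $M\ge p$ be large in terms of $L$, and let $r_0$ be small. Assume one of the following:
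\begin{enumerate}[\upshape(I)]
\item $U\subset\{\theta>3\}$, and $u_1,u_2$ are $(a,p)$-solutions with $|u_1\wedge u_2|\ge\rho^a|u_1||u_2|$;
\item $U\supset\{t\le\rho^a\}\setminus Z$, and $u_1$ is an $(a,p)$-solution.
\end{enumerate}
In case {\upshape(II)} we allow a change of $u_1$ by $O_*(\rho|u_1|)$ in $\{0<t<\rho^a\}$. Then over $U$ there are a $C^k$ metric $g$ and a $3$-form $\Phi$, smooth and closed for $t>0$, such that:
\begin{enumerate}[\upshape(i)]
\item $\Phi$ has $g$-comass at most one and calibrates the sheets $0$ and $u_i$, and $g$ is conformal to $g_0$ on their tangent planes;
\item the Cartesian derivatives of $g-g_0$ up to order $k$ are bounded by $\rho^a$;
\item outside $\{|Y|\le\rho^a\}$ we have $\Phi=\Phi_0$, and $g-g_0$ is a nonnegative multiple of $|dy|^2$;
\item $\Phi=\Phi_0$ over the complement of $\mathcal B\cup\{t\le\rho^a\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
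We first find a form of comass one which calibrates the sheets but is not closed. Lemma \ref{L:metric} then trades its small difference from a closed form for a change of metric.

We use five powers of $\rho$,
\[
\rho^a\gg\varepsilon\gg t_*\gg\eta\gg R\gg\delta=\rho^{p/2},
\]
each exponent being large in terms of $k$ and of the previous one. We apply Lemma \ref{L:layer} with the exponent of $R$. The symbols $\Lambda_0,\Lambda_1,\Lambda_2$ stand for quantities of the form $\rho^{-aC_k}$, $\varepsilon^{-C_k}$, $R^{-C_k}$ respectively, and may change from line to line. Put
\[
\ell_i=|u_i|,\qquad\chi=\kappa(|Y|/\varepsilon),\qquad\chi_0=\kappa(2|Y|/\varepsilon).
\]

\smallskip
\emph{Step 1: solving the equation to high order at the boundary.} This step concerns case (II). For $t\le\rho^a$ we have $u_1=(q,0)$. Write the Euler--Lagrange operator of the area as $-t^2\mathsf M(q)$. Then $\mathsf M(q)$ is smooth and even in $t$, and it equals $\Delta q+\frac2t\partial_tq$ up to cubic terms. By (S1)--(S3), it is $O_*(\Lambda_0\rho^p\ell_1)$.

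Adding $t^{2j}\mathsf c_j(z)$ to $q$ changes the coefficient of $t^{2j-2}$ in $\mathsf M(q)$ by $2j(2j+1)\mathsf c_j$, with the index lowered by the round metric. It leaves the earlier coefficients unchanged. Put $J=k+4$. We add $J$ such terms, with $\mathsf c_j=O_*(\Lambda_0\rho^p\ell_1)$, cut off by $\kappa(2t/\rho^a)$, and achieve
\begin{equation}\label{E:formal}
\mathsf M(q)=t^JO_*(\delta\ell_1)\qquad\text{for }t\le3t_* .
\end{equation}
Conditions (S1)--(S4) persist with $\delta$ in place of $\rho^p$.

\smallskip
\emph{Step 2: a coercive form.} Write $Y=\sum_i\tau_iu_i/\ell_i+Y^\perp$, with $Y^\perp$ orthogonal to the $u_i$. If $S(u_i)$ is the slope of $u_i$, let
\[
S^*=\sum_i\tau_iS(u_i)/\ell_i,\qquad P^*=P(S^*),\qquad w=S-S^* .
\]
The plane field $P^*$ is tangent to all the sheets. The maps $\tau$, $Y^\perp$, $S^*$ are linear in $Y$, with coefficients $O_*(\Lambda_0)$. For a unit plane $P$ we put $d_0=|P-P_0|$ and $d_*=|P-P^*|$.

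Let $\alpha=(\alpha_q,\alpha_y)$ be the $1$-forms which vanish on $P^*$ and differ from $(dq,dy)$ by base forms. Let $\Xi$ be obtained from $\Phi_0-dx$ by replacing $dY$ with $\alpha$. Define
\begin{gather*}
V=\varepsilon^{-1}|Y^\perp|^2+\varepsilon^{-3}|\tau|^4,\\
\Phi_1=\Phi_0+d(\chi_0\,\iota_\beta dx),\qquad\Psi_1=\Phi_1-\eta\chi\,(\Xi+t^2V\,dx).
\end{gather*}
Both forms equal $\Phi_0$ for $|Y|\ge2\varepsilon$. For $|Y|\le2\varepsilon$ we have $c\varepsilon^{-3}|Y|^4\le V\le\Lambda_0\varepsilon$. We claim that, for unit $P$,
\begin{equation}\label{E:coercive}
F_{\Psi_1}(P)\ge c\eta\chi\,(d_*^2+t^2V)+\tfrac12F_{\Phi_0}(P)\mathbf 1_{\{|Y|\ge\varepsilon\}}-\delta^2t^2|\tau|^2\mathbf 1_{\{|Y|\le\varepsilon/2\}} .
\end{equation}

Suppose first that $|Y|\ge\varepsilon/2$ or $d_0\ge t\varepsilon^{1/4}$. Then $d_0^2+t^2V\ge c\varepsilon t^2$. Since $dx(P)=1-d_0^2/2$ and $|P^*-P_0|\le\Lambda_0\varepsilon t$, we have
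\[
\Xi(P)\ge\tfrac12d_0^2-F_{\Phi_0}(P)-\Lambda_0\varepsilon t(d_0+\varepsilon t).
\]
By Lemma \ref{L:layer}(a), $|(\Phi_1-\Phi_0)(P)|\le R^{1/2}\chi\,t(t+d_0)$. Both errors are absorbed, and
\[
F_{\Psi_1}\ge\tfrac12F_{\Phi_0}+c\eta\chi(d_0^2+t^2V).
\]
This implies \eqref{E:coercive}.

Suppose now that $|Y|\le\varepsilon/2$ and that $P$ has slope $|S|\le2\varepsilon^{1/4}$. Put $E=|Y|^2+|S|^2$. By evenness,
\[
\cF_{\Phi_1}=\cF_{\Phi_0}(x,Y,0,S')+G+O(|S_0|^2E).
\]
In both alternatives of Lemma \ref{L:layer}(b), the last term is at most $\frac12G+RE^2$. The first term is at least $\max\{0,\cQ'(S')-CE^2\}$, by Lemma \ref{L:comass}. Consequently
\begin{equation}\label{E:lower}
\cF_{\Phi_1}\ge s\,(\cQ'(S')+G-CE^2)\qquad\text{for every }R\le s\le\tfrac12 .
\end{equation}

Next we show that
\begin{equation}\label{E:Qw}
\cQ(w)\le\tfrac18|w|^2+\Lambda_0\big(\cQ'(S')+G+|Y^\perp|^2+\delta^2|\tau|^2\big).
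\end{equation}
The part $\cQ'(w')$ is controlled by (S2). For the part $\cQ_0(w_0)$, use Lemma \ref{L:layer}(b).
\begin{itemize}
\item In the second alternative, (S3) gives $|S_0^*-q_0Dv/v|\le\Lambda_0(|Y^\perp|+\delta|\tau|)$. So the second term on the right of \eqref{E:Qw} bounds $|w_0|^2$.
\item In the first alternative, $|S_0|^2\le CG$. Also $\cQ_0(S_0^*)\le\frac1{32}|S^*_0|^2+C\delta^2|\tau|^2$, by (S3) and Lemma \ref{L:v}. It remains to use $\cQ_0(w_0)\le2\cQ_0(S_0)+2\cQ_0(S_0^*)$ and $|S_0^*|^2\le2|w_0|^2+2|S_0|^2$.
\end{itemize}

Finally, $t^{-2}\Xi(P(S))=\frac12|w|^2-\cQ(w)+O(|Y|^2|w|^2)$. We combine this with \eqref{E:Qw} and with \eqref{E:lower} for $s=\Lambda_0\eta$. Since $E^2\le\Lambda_0(|Y|^4+|w|^4)$, we obtain
\begin{equation}\label{E:small}
\cF_{\Psi_1}\ge\eta\big(\tfrac14|w|^2+V-\Lambda_0(|Y^\perp|^2+E^2+\delta^2|\tau|^2)\big)\ge\tfrac\eta8(|w|^2+V)-\delta^2|\tau|^2 .
\end{equation}
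This proves \eqref{E:coercive}.

\smallskip
\emph{Step 3: moving the zeros of the defect onto the sheets.} For $|Y|\le\varepsilon$, regard $\cF_{\Psi_1}$ as a function of $x$, $\tau$ and $W=(Y^\perp,w)$. It is $O_*(\Lambda_2)$, and it is even in $(\tau,W)$. Expand it as
\[
\cF_{\Psi_1}=\mathsf f(\tau)+\mathsf l(\tau)\cdot W+\mathsf A(\tau,W)[W,W].
\]
Let $\mathsf f_2,\mathsf f_4,\mathsf l_1$ be the Taylor terms of the indicated degrees. The quadratic part of $\cF_{\Psi_1}$ is the sum of $\cQ'$, of the quadratic part of $G$, and of a form in $W$. So, by (S2), (S3) and Lemma \ref{L:layer}(c), the coefficients of $\mathsf f_2$ and $\mathsf l_1$ are $O_*(\Lambda_2\delta)$.

Setting $\tau=0$ in \eqref{E:small} gives $\mathsf A(0)\ge c\eta$. Setting $W=0$ and $|\tau|=\Lambda_2^{-1}$ gives $\mathsf f_4\ge c\eta|\tau|^4$.

Let $\mathbf t=(\tau_i\tau_j)_{i\le j}$. A nonnegative quartic form in at most two variables is a sum of squares. Hence $\mathsf f_4=\mathsf G[\mathbf t,\mathbf t]$ for some matrix $\mathsf G\ge c\eta$. In case (II), $\mathsf G$ is a number. In case (I) we take, among the positive matrices representing $\mathsf f_4$, the one with the largest determinant. It satisfies $\mathsf G\ge\Lambda_2^{-1}$, and it is $O_*(\Lambda_2)$ by the strict concavity of $\log\det$ and the implicit function theorem. Taylor's formula now gives
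\[
\cF_{\Psi_1}=\mathsf f_2+\mathsf l_1\cdot W+\mathsf H[(\mathbf t,W),(\mathbf t,W)] .
\]
Here $\mathsf H=O_*(\Lambda_2)$ equals $\mathsf G\oplus\mathsf A(0)$ at the origin, and only its $WW$ block depends on $W$.

We replace $\mathbf t$ by the vector $\sigma$ with components $\tau_i(\tau_i-\ell_i)$ and, in case (I), $\tau_1\tau_2$. It vanishes on all the sheets. Since $\ell_i=O_*(\Lambda_0\delta)$, the difference $\cF_{\Psi_1}-\mathsf H[(\sigma,W),(\sigma,W)]$ is affine in $W$, with coefficients $O_*(\Lambda_2\delta)$. So it equals $t^{-2}\Theta_1(P(S))$, for a form $\Theta_1$ with at most one factor $dY$ in each monomial, and $|\Theta_1(P)|\le\Lambda_2\delta\,t(t+d_*)$. Define
\[
\Psi=\Psi_1+\chi_0\Theta_1 .
\]
Where $|\tau|+|W|\le\Lambda_2^{-1}$, we have $\cF_\Psi=\mathsf H[(\sigma,W),(\sigma,W)]$ and $\mathsf H\ge\frac12\mathsf H(0)$. For all other points and planes, $d_*^2+t^2V\ge\Lambda_2^{-1}t^2$, and \eqref{E:coercive} absorbs all the terms which contain $\delta$.

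Thus $\Psi$ has comass one and calibrates all the sheets. In case (II) we have moreover
\begin{equation}\label{E:strict}
F_\Psi\ge c\eta\chi\,\mathbf d^2+\tfrac12F_{\Phi_0}\mathbf 1_{\{|Y|\ge\varepsilon\}},\qquad\mathbf d=d_*+t|Y^\perp|+t|\sigma| .
\end{equation}

\smallskip
\emph{Step 4: closing the form near the boundary.} This step concerns case (II). The form $\Psi-\Phi_1$ is not smooth at $t=0$ in Cartesian coordinates. We remove it up to order $t^J$.

We work in $\{t\le3t_*\}$, where $\rho$ does not depend on $t$. There $\alpha_y=dy$. Also $\Theta_1$ contains no $dy$, by the symmetry $y\mapsto-y$, so $\Theta_1=t^2O_*(\Lambda_2\delta)$. Write $\Psi=\Phi_1-\eta\chi\Upsilon+\Theta$, that is,
\[
\Theta=-\eta\chi\,t^2dt\wedge(\omega(\alpha)+V\omega_z)+\chi_0\Theta_1,
\]
where $\omega(\alpha)$ is $\omega$ with $dq$ replaced by $\alpha_q$.

Let $X=\partial_t+\chi_0\,\tau\ell_1^{-1}\,\partial_tu_1\cdot\partial_Y$. This field is tangent to both sheets, and it lies in $P^*$ for $|Y|\le\varepsilon/2$. By (S4), $X-\partial_t=tO_*(\Lambda_1)$. Its flow from $\{t=0\}$ gives coordinates $(z,t,\tilde q,y)$ in which $X=\partial_t$. They satisfy $\tilde q=q+t^2O_*(\Lambda_1)$, with $\tilde q=q$ for $|Y|\ge\varepsilon$. In these coordinates, write $\Theta=dt\wedge\Theta'+\Theta''$, where $\Theta'$ and $\Theta''$ contain no $dt$. Put
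\[
\mathcal K=\int_0^t\Theta',\qquad\cE=\Theta-d\mathcal K=\Theta''-\int_0^td'\Theta',
\]
where $d'$ is the exterior derivative at fixed $t$. Then $\iota_X\cE=0$ and
\begin{equation}\label{E:E}
\cE=t^2\omega_z\wedge O_*(\Lambda_2\delta)+t^3O_*(\Lambda_1\eta).
\end{equation}
For $|Y|\le\varepsilon$, the $d\tilde q\wedge d\tilde q$ part of $\Theta'$ is $-\eta t^2(\omega(\tilde q)+t^2O_*(\Lambda_1))$. As $\omega$ is closed, the monomials of $\cE$ with three factors $d\tilde q$ have coefficients at most $\Lambda_1\eta t^4$ there.

For $|Y|\le\varepsilon/2$ we can express $\cE$ in terms of $dz$, $d\bar z$ and $\alpha$ only. Write
\[
\cE=\omega_z\wedge(e\cdot\alpha)+\cE',
\]
where each monomial of $\cE'$ has at least two factors $\alpha$. The forms $t\alpha_q$ and $\alpha_y$ are bounded by $Cd_*$ on $P$. Hence $|\cE'(P)|\le\Lambda_1\eta t\,d_*^2$.

We compute $e$ on the two sheets. They minimize $\int F_\Psi$, so the first variations of the area and of $\int\Psi$ agree on them. Since $\Phi_1$ is closed and $\Upsilon$ has two factors $dy$, this means that $d\Theta(\nu\wedge P^*)=-t^2\mathsf M\cdot\nu$ for every fiber vector $\nu$. Moreover $\partial_t\cE=\iota_Xd\Theta$ in the new coordinates, and $\cE=0$ at $t=0$. We integrate in $t$. On the sheet $0$ we get $e=0$. On $u_1$, by \eqref{E:formal}, the value of $e$ is $e_1(x)=t^JO_*(\Lambda_1\delta\ell_1)$. Put
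\[
\cE_1=\chi_0\,\tau\ell_1^{-1}\,\omega_z\wedge(e_1\cdot\alpha)=t^JO_*(\Lambda_1\delta).
\]

For $|Y|\le\varepsilon$ we claim that
\begin{equation}\label{E:inner}
|(\cE-\cE_1)(P)|\le(\Lambda_2\delta+\Lambda_1\eta t)\,\mathbf d^2 .
\end{equation}
If $|Y|\le\varepsilon/2$, note that $e-\tau\ell_1^{-1}e_1$ vanishes at $Y=0$ and at $Y=u_1$. So it is bounded by $|Y^\perp|+|\sigma|$ times its $C^2$ norm in $Y$, and \eqref{E:inner} follows. If $\varepsilon/2\le|Y|\le\varepsilon$, then $t+d_0\le\Lambda_1\mathbf d$, and \eqref{E:inner} follows from \eqref{E:E} and the remark after it. In both cases the right side of \eqref{E:inner} is absorbed by \eqref{E:strict}, since $t\le3t_*$.

For $|Y|\ge\varepsilon$ we argue differently. Let $\mathsf t$ be the distance of $\partial_t$ from $P$, and let $\mathsf y$ be the norm of $dy$ on $P$. Here $\cE$ contains no $dt$, and its coefficients are at most $\Lambda_1\eta t^3\sqrt\chi$. Therefore
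\begin{equation}\label{E:outer}
|\cE(P)|\le\Lambda_1\eta\sqrt\chi\;\mathsf t\,(t+d_0)\le\eta^{2/3}\mathsf t^2+\Lambda_1\eta^{4/3}\chi\,\mathbf d^2 .
\end{equation}
Since $|\Upsilon(P)|\le C\mathsf y^2$ and $\omega_z+t^2\omega$ has comass one, we have $\mathsf t^2\le2F_{\Phi_0}(P)+C\mathsf y^2$.

We now enlarge the metric to
\[
g_1=g_0+\eta^{1/2}\kappa(t/2t_*)\,|dy|^2 .
\]
It is smooth across $\{t=0\}$, and it agrees with $g_0$ on the sheets. For $t\le2t_*$ it increases the area of $P$ by at least $c\eta^{1/2}\mathsf y^2$. Put $\kappa_*=\kappa(t/t_*)$. By \eqref{E:strict}, \eqref{E:inner} and \eqref{E:outer}, the form
\[
\Psi'=\Psi-\kappa_*(\cE-\cE_1-\eta\chi\Upsilon)
\]
has $g_1$-comass at most one and calibrates both sheets. The form $\Phi=\Phi_1+d(\kappa_*\mathcal K)$ is closed. Since $\eta\ll t_*$,
\begin{equation}\label{E:D}
\Phi-\Psi'=d\kappa_*\wedge\mathcal K-(1-\kappa_*)(\Psi-\Phi_1)-\kappa_*\cE_1=t^JO_*(\eta^{1/2}).
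\end{equation}

\smallskip
\emph{Step 5: the metric.} In case (I), put $g_1=g_0$, $\Psi'=\Psi$ and $\Phi=\Phi_0$. Then $\Phi-\Psi'=t^JO_*(\eta^{1/2})$ as in \eqref{E:D}, because $t$ is comparable to $\rho$.

In both cases, we apply Lemma \ref{L:metric}(a) on $\{|Y|\le3\varepsilon\}$ to $\Psi'$, $g_1$ and $P^*$, with
\[
\mathsf D=\Phi-\Psi',\qquad s=\eta^{1/4}t^{J-3}\kappa(|Y|/2\varepsilon).
\]
Elsewhere we put $g=g_1$. In the coframe $(dz,dt,t\,dq,dy)$, the coefficients of $g-g_1$ are $t^{k+1}O_*(\eta^{1/5})$. Each Cartesian derivative costs at most a factor $C/t$. So $g$ is of class $C^k$ across $\{t=0\}$, and it satisfies (ii). Items (i), (iii) and (iv) hold by construction.
\end{proof}

\section{Construction of the current}\label{S:construction}

\subsection{The three sheets}

Let $f$ be given by Lemma \ref{L:poles}. Let $(\hat q,\hat y)$ be given by Lemma \ref{L:horn} with exponent $K$, amplitude $A=1$, $s_n=t_n$ and $\varsigma_n=-\operatorname{sign}c_n$.

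Near the axis, $\hat y$ and $\nabla f$ can be parallel. To make the two sheets independent, we add a small component in the direction $y_2$. Choose $\mathsf b$ such that $\mathsf b'$ is comparable to $t^{\lambda+I}$, is constant on each interval $|t-t_n|\le t_n^{5/4}$, and satisfies $|\mathsf b^{(j+1)}|\le C_jt^{\lambda+I-5j/4}$. Put
\[
\check y=\kappa(|z|/t^{3/2})\nabla\Ext\mathsf b .
\]
Then $\check y=O_*(t^{\lambda+I-C_k})$, and $\check y$ is constant in each $\B(x_n,t_n^2)$. For $|z|\le4t^2$ we have $|\check y|\ge ct^{\lambda+I}$, $\curl\check y=0$ and $\dv\check y=O_*(t^{\lambda+K})$.

Next, let $(\hat q_j,\hat y_j)$ be given by Lemma \ref{L:horn} with exponent $L$, amplitude $p_j^M$ and $s_n=2^{-n}p_j^2$, translated so that its vertex is $p_j$. For $2j\le\log\log(1/|z|)\le2j+2$ and $\theta\le2h$, define
\[
N'=\Big(\kappa(-2\gamma)\,v,\ \ \kappa(2\gamma)\,(z/p_j)^M\hat q_j,\ \ 0,\ \ \hat y_j\Big).
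\]
The second entry equals $\kappa(2\gamma)z^M(z-p_j)^L$ for $|z-p_j|\ge2t^2$. The definitions match smoothly, because $\gamma=1$ at the ends of each annulus. The three sheets are $0$ and
\[
b=(0,\hat q,\hat y,\check y),\qquad N=\kappa(\theta/h)\,N'+\big(0,\ 0,\ (1-\kappa(8\theta/h))\nabla f,\ \check y\big).
\]

Let $\mathscr X$ consist of the points $x_n$ and the points $(p_j,2^{-n}p_j^2)$. For $x'=(z',t')\in\mathscr X$, put $\B'=\B(x',t'^5)$. These are the balls of Proposition \ref{P:main}. Together with the following three sets, they cover the base minus $Z$:
\begin{gather*}
U_1=\{3t^2<|z|<4t^{3/2}\},\qquad U_2=\{|z|<4t^2\}\setminus\textstyle\bigcup\frac12\overline{\B'},\\
U_3=\{|z|>3t^{3/2}\}\setminus\big(Z\cup\textstyle\bigcup\frac12\overline{\B'}\big).
\end{gather*}

\begin{lemma}\label{L:sheets}
Let $I\le K\le L\ll M$, with $I$ large in terms of $k$.
\begin{enumerate}[\upshape(a)]
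\item Over $U_1$, $b$ and $N$ are $(C_k,I-C_k)$-solutions, and $|b\wedge N|\ge\frac12|b||N|$.
\item Over $U_2$, they are $(C_k,K-C_k)$-solutions, and $|b\wedge N|\ge\rho^{I+C_k}|b||N|$.
\item Over $U_3$, $N$ is a $(C_k,L-C_k)$-solution and $b=(0,z^K,0,0)$. Moreover $|b|>\max\{\rho^{2K},2|N|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $U_1\cup U_2$ the quantities $\rho,r,t$ are comparable, and so are $r^{\mu\vartheta}$ and $1$. Thus $cr^\lambda\le|N|\le r^{\lambda-C_k}$. The error estimates in (a) and (b) follow from Lemmas \ref{L:poles} and \ref{L:horn} and from the properties of $\check y$.

Over $U_1$, the dominant components of $b$ and $N$ are $q_1$ and $y_1$, which are orthogonal. Over $U_2$, the $y_2$-component of $N/|N|$ has length at least $r^{I+C_k}$, while that of $b/|b|$ has length at most $r^{\lambda-3K-C_k}$. This gives the bounds on $b\wedge N$.

For (c), we first check the two cut-offs in $N'$.
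\begin{itemize}
\item Where $-\frac34\le\gamma\le-\frac12$, we have $|v|\le2|z|^{M+2L}$ and $|z^M(z-p_j)^L|\ge c|z|^{M+L}$.
\item Where $\frac12\le\gamma\le\frac34$, we have $|v|\ge\frac12|z|^{M-2L}$ and $|z^M(z-p_j)^L|\le|z|^M$.
\end{itemize}
With Lemmas \ref{L:v} and \ref{L:horn}, this gives the claim for $N'$ in $\{\theta\le h\}$.

In the band $h/8\le\theta\le3h/2$ we have $r^{M+3L+C_k}\le|N'|\le r^{M-4L-1}$. By \eqref{E:param}, the exponent $\lambda+\mu\vartheta$ of $\nabla f$ is at least $M+9L$ where $\theta\le3h/16$. It is at most $M-9L$ where $\theta\ge h$. Hence each of $\nabla f$ and $N'$ is cut off where it is smaller than the other by a factor $r^L$, together with its derivatives. The remaining assertions follow from the formulas.
\end{proof}

\subsection{The necks along the axis}

We recall the Lawlor necks \cite{Law}, in the form given in \cite[Example 3.9]{IJO}. Let $(a_1,a_2,a_3)=(1,1,A)$ with $A\geq1$, and put
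\begin{gather*}
\mathsf P(s)=A(1+s^2)^2+2+s^2,\qquad\psi_j(s)=\int_{-\infty}^s\frac{a_j\,ds'}{(1+a_js'^2)\sqrt{\mathsf P(s')}},\\
\mathcal N=\Big\{\big(e^{i\psi_j(s)}(a_j^{-1}+s^2)^{1/2}\,\xi_j\big)_{j=1,2,3}:\ s\in\R,\ \xi\in\mathbb S^2\Big\}\subset\C^3 .
\end{gather*}
Then $\mathcal N$ is an embedded special Lagrangian submanifold, and $\psi(+\infty)=(\phi,\phi,\pi-2\phi)$. The angle $\phi$ decreases with $A$, and it is comparable to $A^{-1/2}$.

The formulas show that the two ends of $\mathcal N$ are the graphs over $\R^3$ of
\begin{equation}\label{E:ends}
\frac{X}{3\sqrt A\,|X|^3}+O(|X|^{-4})\qquad\text{and}\qquad\Pi_\phi X+O(|X|^{-2}),
\end{equation}
with the corresponding bounds for derivatives. They also show that the $j$-th derivative of the second fundamental form is $O(\langle X\rangle^{-1-j})$, where $\langle X\rangle=(1+|X|^2)^{1/2}$. All the implied constants are bounded by powers of $A$.

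Thus one end of a neck is a pole and the other is a plane; see \cite{Yan} for the small-angle limit of this picture. We now perturb the neck so that its first end also carries the regular part of $\nabla f$. This is a simple instance of special Lagrangian gluing, as in \cite{But}.

\begin{lemma}\label{L:neck}
Let $M$ be large in terms of $K$. Over $\B(x_n,2t_n^5)$ there is a connected special Lagrangian submanifold of $\{q=0,\ y_2=\check y(x_n)\}$, of area at most $Ct_n^{15}$ and with $|y_1|\le Ct_n^5$. Over $\{|x-x_n|\ge t_n^5/4\}$ it consists of two sheets $N+O_*(t_n^K|N|)$ and $b+O_*(t_n^K|b|)$.
\end{lemma}

\begin{proof}
After the reflection $y_1\mapsto-y_1$, we may assume $c_n<0$. Choose $A$ so that $\tan\phi=t_n^{3K}$, and define $\varrho$ by $\varrho^3=3\sqrt A\,|c_n|$. We write $\Lambda$ for quantities of the form $t_n^{-KC_k}$. Then $\Lambda^{-1}t_n^\lambda\le\varrho^3\le\Lambda t_n^\lambda$, so $\varrho\ll\Lambda^{-1}$.

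We center at $x_n$ and dilate by $1/\varrho$. Put $\mathsf R=t_n^5/\varrho$ and $\mathcal N_*=\mathcal N\cap\{|X|\le8\mathsf R\}$. The $y_1$-component of $b$ becomes $\Pi_\phi$. That of $N$ becomes $X/(3\sqrt A|X|^3)+\nabla\mathsf h$, with $\mathsf h$ harmonic and $\mathsf h(0)=0$. By Lemma \ref{L:poles}(a), and since $\langle X\rangle\le1/\varrho$,
\[
|\nabla^j\mathsf h|\le\Lambda\varrho^2\langle X\rangle^{1-j}\qquad\text{for }|X|\le8\mathsf R .
\]

The Lagrangian neighborhood theorem \cite{Wei} associates to each small function $\mathsf u$ on $\mathcal N_*$ a Lagrangian immersion
\[
X\mapsto X+\sqrt{-1}\,\nabla\mathsf u+O\big(\Lambda|\nabla\mathsf u|^2/\langle X\rangle\big).
\]
Its proof, by Moser's argument applied to the normal exponential map, gives scale invariant bounds which are polynomial in the curvature bounds. The immersion is special Lagrangian if and only if
\[
\Delta_{\mathcal N}\mathsf u=\mathcal R\big(X,\nabla\mathsf u/\langle X\rangle,\nabla^2\mathsf u\big).
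\]
Here $\mathcal R$ vanishes to second order in the last two arguments, and its scale invariant derivatives are bounded by $\Lambda$.

On a minimal $3$-fold, $\Delta\langle X\rangle^{-1/2}\le-\frac14\langle X\rangle^{-5/2}$. By the maximum principle and Schauder estimates, the Dirichlet Laplacian of $\mathcal N_*$ has an inverse of norm at most $\Lambda$, from the scale invariant H\"older space of functions $O(\langle X\rangle^{-5/2})$ to that of functions $O(\langle X\rangle^{-1/2})$.

Let $\mathsf u_0=(1-\kappa(|X|/10))\,\mathsf h(\operatorname{Re}X)$ on the first end, and let $\mathsf u_0=0$ elsewhere. By \eqref{E:ends},
\[
\Delta_{\mathcal N}\mathsf u_0=O(\Lambda\varrho^2\langle X\rangle^{-4}),\qquad\mathcal R(\mathsf u_0)=O(\Lambda\varrho^4\langle X\rangle^{-2}).
\]
Both are $O(\Lambda\varrho^2\langle X\rangle^{-5/2})$ on $\mathcal N_*$. The contraction principle gives a solution
\[
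\mathsf u=\mathsf u_0+O(\Lambda\varrho^2\langle X\rangle^{-1/2}),
\]
with the corresponding bounds for derivatives.

We return to the original scale, using $\mathsf R^{-1}\le\Lambda\varrho$. Over the annulus, the first end differs from $N$ by $O_*(\Lambda\varrho^{9/2})$, while $|N|\ge\Lambda^{-1}\varrho^3$. The second end differs from $b$ by $O_*(\Lambda\varrho^3)$, while $|b|\ge\Lambda^{-1}$. Both relative errors are at most $\Lambda t_n^{\lambda/2}\le t_n^K$. The area bound follows by integrating $\operatorname{Re}\Omega_1$ and using Stokes' theorem.
\end{proof}

\subsection{Proof of Proposition \ref{P:main}}

Over each $\B(x_n,t_n^5)$ we replace $N$ and $b$ by the neck of Lemma \ref{L:neck}. Over the surrounding annulus we interpolate with $\kappa(|x-x_n|/t_n^5)$. Lemma \ref{L:sheets} remains valid, provided $K\ge I+C_k$.

We now choose the parameters. With $C_k\ge10k$ large enough, and with the function $p(\cdot)$ of Proposition \ref{P:correction}, put
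\begin{gather*}
a_1=C_k,\quad I=p(a_1)+C_k,\qquad a_2=I+C_k,\quad K=p(a_2)+C_k,\\
a_3=2K,\quad L=p(a_3)+C_k .
\end{gather*}
Then take $M$ large and $r_0$ small. There is no circularity, since $p(\cdot)$ depends on none of $I,K,L,M$.

We apply Proposition \ref{P:correction} over $U_i$ with $a=a_i$. For $i=1,2$ we use case (I), with the sheets $b$ and $N$. For $i=3$ we use case (II), with the sheet $N$. Over $U_3$ the sheet $b$ is calibrated as well, by item (iii) of that proposition and Lemmas \ref{L:comass} and \ref{L:sheets}(c).

Over the balls $\B'$ we use $g_0$ and $\Phi_0$. They calibrate everything there, by Lemmas \ref{L:comass}, \ref{L:horn}(b) and \ref{L:neck}.

By Proposition \ref{P:correction}(iv), all the forms equal $\Phi_0$ on the overlaps. So they define one closed form $\Phi$. We glue the metrics by a partition of unity on the base. It can be chosen locally constant near $\{t=0\}\setminus Z$, with derivatives of order $j$ bounded by $C\rho^{-5j}$. By Lemma \ref{L:metric}(b), $\Phi$ has comass at most one for the resulting metric $g$, and it calibrates the surface. The Cartesian derivatives of $g-g_0$ up to order $k$ are bounded by $C\rho^{5k}$.

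It remains to insert necks over the balls $\B'$ above the points $p_j$. Over $\frac12\B'$ the metric is $g_0$ and the form is $\Phi_0$. The sheets $0$ and $N$ are there the asymptotic planes of a Lawlor neck in the variables $(x,y_2)$. We replace them by this neck, scaled by a factor $\varrho$, and we cut off its ends to the two planes over $\frac14\B'\setminus\frac18\B'$.

Keep $\B'$ fixed and let $\varrho\to0$. Over this annulus the two ends converge smoothly to disjoint pieces of the planes. The special Lagrangian planes form a compact manifold. Hence there is a field of rotations $O_\varrho$ which takes each tangent plane of the ends to a special Lagrangian plane, equals the identity outside fixed small neighborhoods of the two pieces, and converges smoothly to the identity. The form $O_\varrho^*\Phi_0$ has comass one and calibrates the surface.

We apply Lemma \ref{L:metric}(a) to $O_\varrho^*\Phi_0$, with $\mathsf D=\Phi_0-O_\varrho^*\Phi_0$. For $P^*$ we take an extension of the tangent planes of the ends, and for $s$ a fixed cut-off function times $C\sup|\mathsf D|$. This gives a metric for which $\Phi_0$ calibrates the new surface. For $\varrho$ small enough, depending on $\B'$, it differs from $g_0$ by at most $t'^{5k}$ in $C^k$.

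Let $\cM$ be the resulting surface. The derivatives of $g-g_0$ up to order $k$ are at most $\rho^{k+1}$. So $g$ extends as a $C^k$ metric across $\{\rho=0\}$, and (i) and (ii) hold. Items (iii), (iv) and (vi) follow from the formulas for the sheets and from Lemma \ref{L:neck}. Item (v) holds because $0<|N|<|b|$ on $\{t=0\}\setminus Z$, by Lemma \ref{L:sheets}(c). \qed

\begin{thebibliography}{99}

\bibitem{All} W.~K. Allard. On the first variation of a varifold: boundary behavior. \emph{Ann. of Math. (2)}, 101:418--446, 1975.

\bibitem{But} A.~Butscher. Regularizing a singular special Lagrangian variety. \emph{Comm. Anal. Geom.}, 12, 2004.

\bibitem{Ch} S.~X. Chang. Two-dimensional area minimizing integral currents are classical minimal surfaces. \emph{J. Amer. Math. Soc.}, 1:699--778, 1988.

\bibitem{DDH} C.~De Lellis, G.~De Philippis, and J.~Hirsch. Nonclassical minimizing surfaces with smooth boundary. \emph{J. Differential Geom.}, 122, 2022.

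\bibitem{DDHM} C.~De Lellis, G.~De Philippis, J.~Hirsch, and A.~Massaccesi. On the boundary behavior of mass-minimizing integral currents. \emph{Mem. Amer. Math. Soc.}, 291, 2023.

\bibitem{DNS} C.~De Lellis, S.~Nardulli, and S.~Steinbr\"uchel. An Allard-type boundary regularity theorem for $2d$ minimizing currents at smooth curves with arbitrary multiplicity. \emph{Publ. Math. IH\'ES}, 2024.

\bibitem{DSS} C.~De Lellis, E.~Spadaro, and L.~Spolaor. Regularity theory for $2$-dimensional almost minimal currents III: Blowup. \emph{J. Differential Geom.}, 116:125--185, 2020.

\bibitem{Fed} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{F1} I.~Fleschler. On the uniqueness of tangent cones to area minimizing currents at boundaries with arbitrary multiplicity. Preprint, 2024.

\bibitem{F2} I.~Fleschler. An essential one sided boundary singularity for a $3$-dimensional area minimizing current in $\mathbb R^5$. arXiv:2502.15047.

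\bibitem{FR} I.~Fleschler and R.~Resende. On the regularity of area minimizing currents at boundaries with arbitrary multiplicity. arXiv:2410.04566.

\bibitem{HS} R.~Hardt and L.~Simon. Boundary regularity and embedded solutions for the oriented Plateau problem. \emph{Ann. of Math. (2)}, 110:439--486, 1979.

\bibitem{HL} R.~Harvey and H.~B. Lawson. Calibrated geometries. \emph{Acta Math.}, 148:47--157, 1982.

\bibitem{IJO} Y.~Imagi, D.~Joyce, and J.~Oliveira dos Santos. Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\mathbb C^m$. \emph{Duke Math. J.}, 165, 2016. arXiv:1404.0271.

\bibitem{LM} L.~Lassoued and P.~Mironescu. Ginzburg--Landau type energy with discontinuous constraint. \emph{J. Anal. Math.}, 77:1--26, 1999.

\bibitem{Law} G.~Lawlor. The angle criterion. \emph{Invent. Math.}, 95:437--446, 1989.

\bibitem{Liu} Z.~Liu. On a conjecture of Almgren: area-minimizing submanifolds with fractal singular sets. arXiv:2110.13137.

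\bibitem{Nan} D.~Nance. Sufficient conditions for a pair of $n$-planes to be area-minimizing. \emph{Math. Ann.}, 279:161--164, 1987.

\bibitem{Nash} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math. (2)}, 63:20--63, 1956.

\bibitem{Pl} A.~Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.}, 11:95--100, 1963.

\bibitem{Sim} L.~Simon. Stable minimal hypersurfaces in $\mathbb R^{N+1+\ell}$ with singular set an arbitrary closed $K\subset\{0\}\times\mathbb R^\ell$. \emph{Ann. of Math. (2)}, 197, 2023.

\bibitem{Wei} A.~Weinstein. Symplectic manifolds and their Lagrangian submanifolds. \emph{Adv. Math.}, 6:329--346, 1971.

\bibitem{Wh} B.~White. Regularity of area-minimizing hypersurfaces at boundaries with multiplicity. In \emph{Seminar on minimal submanifolds}, pages 293--301, 1983.

\bibitem{Yan} D.~Yan. A construction of non-degenerate $\mathbb Z_2$-harmonic functions on $\mathbb R^n$. arXiv:2503.19286.

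\bibitem{Zh} Y.~Zhang. On extending calibration pairs. \emph{Adv. Math.}, 308, 2017.

\end{thebibliography}
\end{document}
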